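\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[arrow,matrix]{xy}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Ch}{\widehat{\mathcal C}}
\newcommand{\Fso}{\mathcal F_{\mathrm{so}}}
\newcommand{\Fbo}{\mathcal F_{\mathrm{bo}}}
\newcommand{\Fbof}{\mathcal F_{\mathrm{bof}}}
\newcommand{\cm}{\mathord{\mid}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Two-dimensional exactness via local isomorphisms}
\author{Claude}
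\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourke and Garner characterised in elementary terms three notions of regular and three notions of exact $2$-category. We give a single short proof of all six characterisations. It constructs the required left exact reflector directly, for $2$-categories of any size, and uses neither two-dimensional sheaf theory nor an embedding theorem. The main step shows that a map from a $\Cat$-valued presheaf to a representable one is a reflection as soon as it is locally bijective on objects and arrows.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the description of regular and exact $2$-categories obtained by Bourke and Garner in~\cite{BG}. They consider three systems of kernels and quotients, $\Fso$, $\Fbo$ and $\Fbof$, which in $\Cat$ produce the factorisation systems
\begin{enumerate}[(i)]
\item (surjective on objects, injective on objects and fully faithful);
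\item (bijective on objects, fully faithful);
\item (bijective on objects and full, faithful).
\end{enumerate}
For each system, regularity and exactness are defined through the lex colimits of Garner and Lack~\cite{GL}: a $2$-category $\C$ must be reflective in a certain $2$-category of presheaves on $\C$, and the reflector must preserve finite limits. The main result of~\cite{BG}, stated there as six theorems in Sections~6.2--6.4, turns these definitions into conditions that can be checked inside $\C$. For~(i), regularity means that quotient maps are effective and pullback-stable. For~(ii), the diagonal of a quotient map must in addition be a quotient map. For~(iii), each quotient map and two maps derived from it must be stable effective quotients in the sense of~(i). In every case, exactness adds the effectivity of congruences.

The difficult half is the sufficiency of these conditions. The proof in~\cite{BG}, which is the only one known to us, reduces to a small $\C$, embeds it in a $2$-topos, and applies the embedding theorem of~\cite{GL}. To obtain the embedding it needs Street's two-dimensional associated sheaf theorem~\cite{St82}, the invariance of $2$-sheaves under composition of covers, and a criterion for subcanonicity. To see that the embedding preserves quotients it needs, for~(ii) and~(iii), separate characterisations of the quotient maps by orthogonality.

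Our proof needs none of these results. Call a map of presheaves a \emph{local isomorphism} if it is bijective on objects and arrows locally with respect to the stable effective $\Fso$-quotient maps. A direct descent argument shows that a local isomorphism into a representable is a reflection into $\C$. The presheaves that admit such a map are then closed under finite limits, which the reflector preserves, and the elementary conditions make them closed under the relevant quotients. This gives the reflector asked for in the definition. Beyond basic enriched category theory, the only theorem we quote is the existence of ordinary sheafification for presheaves of sets, with its usual properties.

Several ideas come from earlier work. The plan of singling out the presheaves with a well-behaved reflection, and proving these closed under finite limits, is modelled on Kock's postulated colimits~\cite{Kock} as treated for ordinary categories in~\cite[Section~6]{GL}. The reading of the elementary conditions as internal surjectivity, injectivity and fullness is offered in the remarks of~\cite[Section~6]{BG}; here it becomes the proof of Proposition~\ref{prop:comparison}. The necessity of the conditions is proved essentially as in~\cite{BG}, from known facts about $\Cat$. What we add is Proposition~\ref{prop:reflection} and the resulting uniform proof of sufficiency. We do not revisit the examples in~\cite{BG} or its comparisons between the three notions.

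The paper is arranged as follows. Section~\ref{sec:revision} recalls the definitions. Section~\ref{sec:cat} computes quotients in $\Cat$ and transfers the outcome to regular and exact $2$-categories. Section~\ref{sec:local} studies local isomorphisms, and Section~\ref{sec:main} deduces the characterisations.

\section{Revision of kernels, quotients and exactness}\label{sec:revision}
We first recall the definitions of~\cite{BG}, in explicit form. All two-dimensional notions are the strict, $\Cat$-enriched ones~\cite{Kelly}, and \emph{lex} means preserving finite weighted limits. Throughout, $\C$ is a finitely complete $2$-category with underlying category $\C_0$, and $Y\colon\C\to\Ch=[\C^\op,\Cat]$ is the Yoneda embedding. As in~\cite{GL}, smallness is measured against a fixed inaccessible cardinal, so that the objects of a large $2$-category still form a set.

A map $f\colon A\to B$ of $\C$ determines a diagram
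\begin{equation}\label{eq:kernel}
\vcenter{\xymatrix@C+1em{
& A\times_BA\ar[d]_j\\
f\cm f\cm f\ar@<6pt>[r]^-{\pi_1}\ar[r]|-{\mu}\ar@<-6pt>[r]_-{\pi_2}&
f\cm f\ar@<6pt>[r]^-{d}\ar@{<-}[r]|-{i}\ar@<-6pt>[r]_-{c}&A\,.
}}
\end{equation}
Here $f\cm f$ is the comma object, with universal $2$-cell $\theta\colon fd\Rightarrow fc$, and $f\cm f\cm f$ is the pullback of $c$ and $d$. In $\Cat$, the objects of $f\cm f$ are triples $(a,a',\beta\colon fa\to fa')$; the maps $i$ and $j$ take $\beta$ to be an identity, and $\mu$ composes. The whole diagram is the \emph{$\Fso$-kernel} of $f$, and its bottom row is the \emph{$\Fbo$-kernel}. The \emph{$\Fbof$-kernel} is the universal parallel pair of $2$-cells $\sigma,\tau\colon u\Rightarrow v\colon\mathrm{Eq}(f)\to A$ with $f\sigma=f\tau$. We shall also need the maps
\[
\delta_f\colon A\to A\times_BA\qquad\text{and}\qquad\gamma_f\colon A^{\mathbf 2}\to f\cm f\,,
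\]
given in $\Cat$ by $a\mapsto(a,a)$ and $(\alpha\colon a\to a')\mapsto(a,a',f\alpha)$.

Let $\F$ be any one of the three systems; we omit it as a prefix when no confusion can result. Write $Kf$ for the kernel of $f$, and $\K$ for its shape. For $\Fso$ and $\Fbo$ the shape includes the equations $di=ci=1$, $c\pi_1=d\pi_2$, $d\mu=d\pi_1$ and $c\mu=c\pi_2$. In a diagram $X\colon\K\to\C$, we write $X_1$, $X_2$, $X_3$ for the vertices in the positions of $A$, of $f\cm f$ or $\mathrm{Eq}(f)$, and of $f\cm f\cm f$. A \emph{cocone} under $X$ is a map $k\colon X_1\to C$ with:
\begin{itemize}
\item for $\Fbo$, a $2$-cell $\phi\colon kd\Rightarrow kc$ such that $\phi i$ is an identity and $\phi\mu=\phi\pi_2\cdot\phi\pi_1$;
\item for $\Fso$, such a $2$-cell for which $\phi j$ is an identity too;
\item for $\Fbof$, the property that $k\sigma=k\tau$.
\end{itemize}
A morphism of cocones is a $2$-cell $\rho\colon k\Rightarrow k'$, subject in the first two cases to $\phi'\cdot\rho d=\rho c\cdot\phi$. The \emph{quotient} $QX$ is the map underlying the universal cocone, when there is one; thus $Q$ is left adjoint to $K$ where defined. We call $X$ \emph{effective} if the unit $X\to KQX$ is invertible. A \emph{quotient map} is a map isomorphic to some $QX$, and $f$ is an \emph{effective quotient map} if its canonical cocone under $Kf$ is universal.

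A \emph{congruence axiom} is a map $t$ between finitely presentable objects of $[\K,\Cat]$ such that the induced map of weighted limits $\{t,X\}$ is invertible for all kernels $X$ in $\Cat$. A \emph{congruence} in $\C$ is a diagram $X$ with $\{t,X\}$ invertible for all congruence axioms $t$. Kernels are congruences, and lex $2$-functors preserve both notions.

To treat regularity and exactness together, we call a diagram \emph{admissible} if it is a kernel (in the regular case) or a congruence (in the exact case). Let $\Phi(\C)$ be the least full replete sub-$2$-category of $\Ch$ that contains the representables and is closed under finite limits and under quotients of its admissible diagrams. Then $\C$ is \emph{$\F$-regular}, respectively \emph{$\F$-exact}, when $Y\colon\C\to\Phi(\C)$ has a lex left adjoint. This is the definition of~\cite[Sections~3 and~4]{BG}, with the weights unwound.

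The following formal observations, also found in~\cite{BG}, will serve only to put our theorem into the form stated there.

\begin{Lemma}\label{lem:formal}
\begin{enumerate}[(a)]
\item If kernels in $\C$ have quotients, then all kernels are effective if and only if all quotient maps are.
\item An effective $\Fbo$-quotient map is an effective $\Fso$-quotient map.
\item An $\Fbof$-kernel that has a quotient is effective.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), let $\iota$ and $\varepsilon$ be the unit and counit of $Q\dashv K$. If $\iota K$ is invertible, then so is $K\varepsilon$, and the two sections $KQ\iota$ and $\iota KQ$ of $K\varepsilon Q$ agree. Hence $Q\iota\cdot\varepsilon Q=\varepsilon QKQ\cdot QKQ\iota=\varepsilon QKQ\cdot Q\iota KQ=1$, and $\varepsilon Q$ is invertible. The converse is dual.

For (b), the cocones under the $\Fso$-kernel of $f\colon A\to B$ form a full subcategory of those under its $\Fbo$-kernel, and include all those induced by maps out of $B$.

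For (c), let $e=QKf$. Parallel $2$-cells identified by $f$ factor through $\mathrm{Eq}(f)$, so are identified by $e$. The converse holds because $f$ factors through $e$.
\end{proof}

\section{Quotients in $\Cat$ and in regular $2$-categories}\label{sec:cat}
In this section we establish what we need about $\Cat$ and pass it through a lex reflector. Let $(\E,\M)$ be the factorisation system (i), (ii) or (iii) that corresponds to $\F$. The first result is known: see~\cite{St82} for $\Fso$, \cite{Bourke,St04} for $\Fbo$, and~\cite{BG} for $\Fbof$. Its part~(c) is needed only to show that congruences in an exact $2$-category are effective.

\begin{Prop}\label{prop:cat}
In $\Cat$:
\begin{enumerate}[(a)]
\item every $e\in\E$ is an effective quotient map;
\item if $f=me$ with $e\in\E$ and $m\in\M$, then $Kf$ is effective, with quotient $e$;
\item every congruence is isomorphic to a kernel.
\end{enumerate}
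\end{Prop}
\begin{proof}
For (a), the one-dimensional universal property suffices, as $\Cat$ has cotensors. For $\Fbof$ it says that a functor factors uniquely through $e$ if it identifies the parallel arrows that $e$ does, which is clear. In the other cases, let $(k,\phi)$ be a cocone under $Ke$. The components $\phi(a,a',\beta)\colon ka\to ka'$ respect identities and composition, and naturality along $(1,\alpha)\colon(a,a,1)\to(a,a',e\alpha)$ gives $\phi(a,a',e\alpha)=k\alpha$. So the unique factorisation is $\bar k(ea)=ka$, $\bar k\beta=\phi(a,a',\beta)$. This is well defined because $\phi(a,a',1)$ is an identity whenever $ea=ea'$.

Part (b) follows from (a), since $m\in\M$ makes $Ke\to Kf$ invertible.

For (c), consider a sentence $\forall x\,(P(x)\Rightarrow\exists!y\,R(x,y))$, where $x$ and $y$ are finite lists of objects and arrows in the vertices of a diagram, and $P$ and $R$ are finite conjunctions of equations. It expresses unenriched orthogonality to the map $t$ from the diagram presented by $P$ to that presented by $P\wedge R$. If it holds in all kernels, then $t$ is a congruence axiom, because kernels are closed under cotensor with $\mathbf 2$; so it holds in every congruence $X$. Each numbered statement below is a conjunction of such sentences and is evidently true of kernels, hence true of $X$. For $\Fbo$ and $\Fso$:
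\begin{enumerate}[(1)]
\item $\pi_1$ and $\pi_2$ exhibit $X_3$ as $X_2\times_{X_1}X_2$, and $d,c,i,\mu$ make the objects of $X_1$ and of $X_2$ into the objects and the arrows of a category $B$.
\item For each $\alpha\colon a\to a'$ in $X_1$, exactly one arrow of $X_2$ has domain $ia$ and is sent by $(d,c)$ to $(1_a,\alpha)$. Calling its codomain $e\alpha$ defines an identity-on-objects functor $e\colon X_1\to B$.
\item There is at most one arrow $\beta\to\beta'$ in $X_2$ over a given pair $\alpha\colon d\beta\to d\beta'$, $\alpha'\colon c\beta\to c\beta'$, and there is one just when $\beta'\circ e\alpha=e\alpha'\circ\beta$ in $B$.
\end{enumerate}
These say that the bottom row of $X$ is the $\Fbo$-kernel of $e$. For $\Fso$ we also have:
\begin{enumerate}[(1)]\setcounter{enumi}{3}
\item $j$ is injective on objects and fully faithful. The objects in its image form a subgroupoid $G$ of $B$ which contains all identities and has no distinct parallel arrows.
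\end{enumerate}
Choose an object in each component of $G$, and let $B'\subseteq B$ be the full subcategory on these. Conjugation by arrows of $G$ gives a fully faithful $r\colon B\to B'$ which sends precisely the arrows of $G$ to identities, so $X\cong K(re)$. Finally, for $\Fbof$:
\begin{enumerate}[(1)]\setcounter{enumi}{4}
\item $(\sigma,\tau)$ identifies $X_2$ with a full subcategory of the category of parallel pairs in $X_1$. Its objects form an equivalence relation on each hom-set, and these relations are compatible with composition.
\end{enumerate}
Thus $X$ is the kernel of the projection onto the category of equivalence classes.
\end{proof}

\begin{Prop}\label{prop:transfer}
Suppose that $Y\colon\C\to\Phi(\C)$ has a lex left adjoint $L$.
\begin{enumerate}[(a)]
\item Each admissible $X$ in $\C$ is effective, and $QX\cong Le$ for a map $e$ of $\Phi(\C)$ that is pointwise in $\E$.
\item If $e\colon Z\to W$ in $\Phi(\C)$ is pointwise surjective on objects, then every pullback of $Le$ is an effective $\Fso$-quotient map. The same holds with ``bijective'' and $\Fbo$ in place of ``surjective'' and $\Fso$.
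\end{enumerate}
\end{Prop}
\begin{proof}
For (a), the pointwise quotient $e$ of $YX$ lies in $\Phi(\C)$. By Proposition~\ref{prop:cat}, it is pointwise in $\E$ and has kernel $YX$. Now apply $L$, which preserves kernels and quotients and satisfies $LY\cong1$.

For (b), given $b\colon B\to LW$, let $e'$ be the pullback of $e$ along $W\times_{YLW}YB\to W$. Since $L$ is lex and inverts the unit $W\to YLW$, the map $Le'$ is the pullback of $Le$ along $b$. Like $e$, the map $e'$ is pointwise surjective, or bijective, on objects. By Proposition~\ref{prop:cat}(a) it is an effective quotient map of the stated kind in $\Ch$, hence in $\Phi(\C)$; therefore $Le'$ is one in $\C$.
\end{proof}

\section{Local isomorphisms}\label{sec:local}
We now prepare the proof of sufficiency; in this section $\C$ need only be finitely complete. A \emph{cover} is a map of $\C$ all of whose pullbacks are effective $\Fso$-quotient maps. Finite composites of covers, including the empty composite, are closed under pullback and composition. The sieves containing such a composite therefore form a Grothendieck topology on the ordinary category $\C_0$.

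An assertion about data over $U\in\C$ holds \emph{locally} if it holds after restriction along a finite composite of covers of $U$. To show that a property holds whenever it holds locally, it is enough, by induction, to show that it descends along a single cover.

A map of presheaves of sets is \emph{locally surjective} if each section of its codomain is locally in the image, \emph{locally injective} if sections with the same image are locally equal, and \emph{locally bijective} if it is both. We use the following standard facts~\cite[Chapter~III]{MM}: the inclusion of sheaves into presheaves of sets has a lex left adjoint, which inverts exactly the locally bijective maps, and whose unit is locally bijective. We allow sheaves to take large sets as values, so that the size of $\C$ plays no role.

On restriction to $\C_0$, each $Z\in\Ch$ becomes an internal category in presheaves of sets. Let $TZ$ be the internal category in sheaves obtained by sheafifying its objects and its arrows. Restriction preserves pointwise limits and colimits, and a lex left adjoint induces a lex left $2$-adjoint on internal categories. Hence \emph{the $2$-functor $T$ preserves finite limits and all small colimits}. A \emph{local isomorphism} is a map of $\Ch$ inverted by $T$; that is, one which is locally bijective on objects and on arrows.

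We write $[z]$ for the image in $TZ(U)$ of an object or arrow $z$ of $Z(U)$, and call it the \emph{germ} of $z$. Taking germs is functorial and commutes with restriction, and $[z]=[z']$ just when $z$ and $z'$ are locally equal. In particular, taking $Z$ representable, the $1$-cells and $2$-cells of $\C$ have germs.

\begin{Lemma}\label{lem:germs}
Parallel $2$-cells of $\C$ with the same germ are equal. A $2$-cell whose germ is an identity is itself an identity.
\end{Lemma}
\begin{proof}
For a cover $p\colon V\to U$, restriction $\C(U,C)\to\C(V,C)$ is isomorphic to the functor $(k,\phi)\mapsto k$ on cocones under the $\Fso$-kernel of $p$. This is faithful. It also reflects identity arrows, since $\phi'\cdot\rho d=\rho c\cdot\phi$ forces $\phi'=\phi$ when $\rho$ is an identity. Both properties pass to composites of covers.
\end{proof}

\begin{Prop}\label{prop:reflection}
If $\eta\colon Z\to YA$ is a local isomorphism, then for each $C\in\C$, composition with $\eta$ is an isomorphism of categories $\C(A,C)\to\Ch(Z,YC)$.
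\end{Prop}
\begin{proof}
We prove bijectivity on objects; replacing $C$ by $C^{\mathbf 2}$ then gives it on arrows. Let $g\colon Z\to YC$, and put $h=Tg\circ(T\eta)^{-1}\colon TYA\to TYC$. Say that $k\colon U\to C$ \emph{matches} $a\colon U\to A$ if
\[
[k\alpha]=h[a\alpha]\qquad\text{for every $2$-cell }\alpha\colon u\Rightarrow v\colon U'\to U\,.
\]
This implies that $[k]=h[a]$, and that $kw$ matches $aw$ for every map $w$ into $U$. Moreover, $gz$ matches $\eta z$ for each object $z\in Z(U)$: by $2$-naturality, $(gz)\alpha$ and $(\eta z)\alpha$ are the images under $g$ and $\eta$ of the one arrow $(Z\alpha)_z$.

\smallskip
\emph{Claim 1. If $k$ matches $a$ and $k'$ matches $a'$, then for each $\xi\colon a\Rightarrow a'$ there is a $2$-cell $k\Rightarrow k'$ with germ $h[\xi]$.}

This holds locally, since $h[\xi]\colon[k]\to[k']$ is locally the germ of a $2$-cell, whose domain and codomain are then locally $k$ and $k'$. So let $p$ be a cover of $U$, with comma $2$-cell $\theta\colon pd\Rightarrow pc$, and suppose that $\rho\colon kp\Rightarrow k'p$ has germ $h[\xi p]$. By matching and interchange,
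\[
[k'\theta\cdot\rho d]=h[a'\theta\cdot\xi pd]=h[\xi pc\cdot a\theta]=[\rho c\cdot k\theta]\,.
\]
By Lemma~\ref{lem:germs}, $\rho$ is thus a morphism of cocones $(kp,k\theta)\to(k'p,k'\theta)$, so $\rho=\bar\rho p$ for some $\bar\rho\colon k\Rightarrow k'$. The sections $[\bar\rho]$ and $h[\xi]$ agree locally, and so are equal.

\smallskip
\emph{Claim 2. Each $a\colon U\to A$ has exactly one match.}

Given two matches, Claim~1 with $\xi=1_a$ provides a $2$-cell between them, which is an identity by Lemma~\ref{lem:germs}. A match exists locally, as $a$ is locally of the form $\eta z$. So let $p$ and $\theta$ be as before, and suppose that $k$ matches $ap$. Claim~1 gives $\phi\colon kd\Rightarrow kc$ with $[\phi]=h[a\theta]$. Since $(ap,a\theta)$ is a cocone under the $\Fso$-kernel of $p$, the germs of $\phi i$ and $\phi j$ are identities, and those of $\phi\mu$ and $\phi\pi_2\cdot\phi\pi_1$ agree. By Lemma~\ref{lem:germs}, $(k,\phi)$ is a cocone, so there is a map $\bar k\colon U\to C$ with $\bar k\theta=\phi$. Now let $\alpha\colon u\Rightarrow v$ be any $2$-cell into $U$. Locally $u$ and $v$ factor through $p$, and so locally $\alpha=\theta w$ for some $w$. As $[\bar k\theta w]=[\phi w]=h[a\theta w]$, the sections $[\bar k\alpha]$ and $h[a\alpha]$ agree locally. Hence $\bar k$ matches $a$.

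\smallskip
To conclude, let $k$ be the match of $1_A$. For an object $z\in Z(U)$, both $k(\eta z)$ and $gz$ match $\eta z$, so they are equal. For an arrow $\zeta$, the $2$-cells $k(\eta\zeta)$ and $g\zeta$ are then parallel with common germ $h[\eta\zeta]$, so they too are equal. Thus $Yk\circ\eta=g$. If also $Yk'\circ\eta=g$, then $TYk'=h$, so $k'$ matches $1_A$ and $k'=k$.
\end{proof}

\begin{Rk}
Representables need not be sheaves on $\C_0$, or even separated. In $\Cat$ the inclusion $1+1\to\mathbf 2$ is a cover, so that any two parallel arrows of a category $C$, seen as maps $\mathbf 2\to C$, have the same germ. This is why matching must be tested on $2$-cells.
\end{Rk}

It remains to produce some local isomorphisms. Call a map $q$ of $\C$:
\begin{itemize}
\item an \emph{$\Fso$-cover} if $q$ is a cover;
\item an \emph{$\Fbo$-cover} if $q$ and $\delta_q$ are covers;
\item an \emph{$\Fbof$-cover} if $q$, $\delta_q$ and $\gamma_q$ are covers.
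\end{itemize}

\begin{Prop}\label{prop:comparison}
If $q\colon A\to B$ is an $\F$-cover, then the canonical map from the quotient object of $K(Yq)$ in $\Ch$ to $YB$ is a local isomorphism.
\end{Prop}
\begin{proof}
By Proposition~\ref{prop:cat}(b), this map is the factor $m$ in the pointwise $(\E,\M)$-factorisation $Yq=me$. Any map into the codomain of a cover factors locally through that cover. For $q$, this says that $Yq$ is locally surjective on objects. For $\delta_q$, it says that $Yq$ is locally injective on objects. For $\gamma_q$, it says that $Yq$ is locally full: each $2$-cell $qa\Rightarrow qa'$ is locally $q\alpha$ for some $\alpha\colon a\Rightarrow a'$.

Each of these properties passes from $Yq$ to $m$, since $e$ is pointwise surjective on objects. Those not supplied by the definition of $\F$-cover hold for $m$ because it is pointwise in $\M$; and in all three cases $m$ is pointwise faithful. So $m$ is locally bijective on objects, locally full, and faithful, and hence locally bijective on arrows as well.
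\end{proof}

\section{Elementary descriptions of regularity and exactness}\label{sec:main}
We can now prove the characterisation, first in a form common to all six cases and then in the individual forms given in~\cite{BG}.

\begin{Thm}\label{thm:main}
Let $\F$ be $\Fso$, $\Fbo$ or $\Fbof$, and let $\C$ have finite limits and quotients of $\F$-kernels (respectively, $\F$-congruences). Then $\C$ is $\F$-regular (respectively, $\F$-exact) if and only if each such diagram is effective and has an $\F$-cover as its quotient.
\end{Thm}
\begin{proof}
Suppose that $Y\colon\C\to\Phi(\C)$ has a lex left adjoint $L$. By Proposition~\ref{prop:transfer}(a), an admissible diagram is effective, with quotient $q\cong Le$ for some $e$ pointwise in $\E$. Then $e$ is pointwise surjective on objects; so is $\delta_e$ for $\Fbo$ and $\Fbof$; and so is $\gamma_e$ for $\Fbof$. As $\delta_q\cong L\delta_e$ and $\gamma_q\cong L\gamma_e$, Proposition~\ref{prop:transfer}(b) shows that $q$ is an $\F$-cover.

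For the converse, let $\D\subseteq\Ch$ be the full sub-$2$-category of presheaves that admit a local isomorphism into a representable. By Proposition~\ref{prop:reflection}, $Y\colon\C\to\D$ has a left adjoint $L$ whose unit $\eta$ consists of local isomorphisms. Let $D$ be a diagram in $\D$ and $\omega$ a finite weight. Since $T$ is lex, the map
\[
\{\omega,\eta D\}\colon\{\omega,D\}\to\{\omega,YLD\}\cong Y\{\omega,LD\}
\]
is a local isomorphism, and so a reflection. Thus $\D$ is closed under finite limits and $L$ is lex.

Now let $X$ be admissible in $\D$. Then $LX$ is admissible in $\C$, so by hypothesis $LX\cong Kq$ for an $\F$-cover $q\colon A\to B$. Since $T$ preserves colimits, the map $\eta X\colon X\to YLX\cong K(Yq)$ induces a local isomorphism between the quotient objects in $\Ch$. Composing it with the local isomorphism of Proposition~\ref{prop:comparison} shows that the quotient of $X$ lies in $\D$. Therefore $\Phi(\C)\subseteq\D$, and $L$ restricts to a lex left adjoint of $Y\colon\C\to\Phi(\C)$.
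\end{proof}

\begin{Cor}\label{cor:main}
Let $\F$ be $\Fso$, $\Fbo$ or $\Fbof$, and let $\C$ be finitely complete.
\begin{enumerate}[(a)]
\item If $\F$-kernels have quotients, then $\C$ is $\F$-regular if and only if every $\F$-quotient map is effective and an $\F$-cover.
\item If $\F$-congruences have quotients, then $\C$ is $\F$-exact if and only if it is $\F$-regular and its $\F$-congruences are effective.
\end{enumerate}
\end{Cor}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:formal}(a), since an effective quotient map is the quotient of a kernel. In (b), either side implies that congruences are effective. Congruences and kernels then coincide up to isomorphism, and so do the two criteria of Theorem~\ref{thm:main}.
\end{proof}

Part~(b) comprises the three exactness theorems of~\cite{BG}. Its three regularity theorems are the following.

\begin{Thm}
Let $\C$ have finite limits and, for the system concerned, quotients of kernels.
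\begin{enumerate}[(i)]
\item $\C$ is $\Fso$-regular precisely when its $\Fso$-quotient maps are effective and pullback-stable.
\item $\C$ is $\Fbo$-regular precisely when its $\Fbo$-quotient maps are effective, pullback-stable, and closed under $f\mapsto\delta_f$.
\item $\C$ is $\Fbof$-regular precisely when, for each $\Fbof$-quotient map $f$, the maps $f$, $\delta_f$ and $\gamma_f$ are pullback-stable effective $\Fso$-quotient maps.
\end{enumerate}
\end{Thm}
\begin{proof}
Part (i) restates Corollary~\ref{cor:main}(a). So does (iii), as effectivity is there automatic by Lemma~\ref{lem:formal}(a) and~(c).

If the conditions in (ii) hold and $f$ is an $\Fbo$-quotient map, then $f$ and $\delta_f$ are covers by Lemma~\ref{lem:formal}(b); so $\C$ is $\Fbo$-regular by Corollary~\ref{cor:main}(a). Conversely, in an $\Fbo$-regular $\C$, each quotient map $f$ is effective by the same corollary. By Proposition~\ref{prop:transfer}(a), we then have $f\cong Le$ with $e$, and hence also $\delta_e$, pointwise bijective on objects. By Proposition~\ref{prop:transfer}(b), the pullbacks of $f$ and the map $\delta_f\cong L\delta_e$ are $\Fbo$-quotient maps.
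\end{proof}

\begin{thebibliography}{9}

\bibitem{Bourke}
J.~Bourke, \emph{Codescent objects in 2-dimensional universal algebra}, PhD thesis, University of Sydney, 2010.

\bibitem{BG}
J.~Bourke and R.~Garner, Two-dimensional regularity and exactness, \emph{J. Pure Appl. Algebra} 218 (2014), 1346--1371; arXiv:1304.5275.

\bibitem{GL}
R.~Garner and S.~Lack, Lex colimits, \emph{J. Pure Appl. Algebra} 216 (2012), 1372--1396; arXiv:1107.0778.

\bibitem{Kelly}
G.~M.~Kelly, \emph{Basic concepts of enriched category theory}, London Math. Soc. Lecture Note Series 64, Cambridge University Press, 1982.

\bibitem{Kock}
A.~Kock, Postulated colimits and left exactness of Kan extensions, preprint, Aarhus University, 1989.

\bibitem{MM}
S.~Mac~Lane and I.~Moerdijk, \emph{Sheaves in geometry and logic}, Springer, 1992.

\bibitem{St82}
R.~Street, Two-dimensional sheaf theory, \emph{J. Pure Appl. Algebra} 23 (1982), 251--270.

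\bibitem{St04}
R.~Street, Categorical and combinatorial aspects of descent theory, \emph{Appl. Categ. Structures} 12 (2004), 537--576.

\end{thebibliography}
\end{document}
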